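# Action of Character Table Automorphisms on Irreducible Characters of Symplectic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=\mathrm{Sp}_{2n}(q)$, where $q$ is any prime power. We determine all automorphisms of the character table of $G$ and their action on $\mathrm{Irr}(G)$. Such an automorphism fixes every character in every quasi-isolated Lusztig series if and only if it fixes a class of transvections. For field automorphisms and odd $q$ this is a theorem of Taylor. Galois automorphisms and automorphisms of $G$ generate all table automorphisms, except when $q=3$ and $n\ge 15$, or $q=2$ and $n\ge 20$. In those cases the quotient is an elementary abelian $2$-group, whose rank we compute.

## 1. Introduction

**1.1.** The McKay conjecture and its Galois refinement have led to a close study of two actions on the irreducible characters of a quasisimple group $G$: that of $\mathrm{Aut}(G)$ and that of the Galois group. Both are symmetries of the character table. A *table automorphism* is a permutation $\tau$ of the conjugacy classes such that $\chi\circ\tau\in\mathrm{Irr}(G)$ for all $\chi\in\mathrm{Irr}(G)$. These form a group $\mathrm{TAut}(G)$. The *Galois automorphisms* are the maps $g\mapsto g^a$ with $a$ prime to $|G|$.

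**1.2.** For $G=\mathrm{Sp}_{2n}(q)$ with $q$ odd, Taylor [Tay] proved that field automorphisms fix every character in a Lusztig series $\mathcal E(G,s)$ with $s$ quasi-isolated. He deduced the stabiliser condition in Späth's criterion, which Cabanes and Späth [CS] obtained independently. Li [Li] expressed the action in terms of Jordan parameters, and Schaeffer Fry and Taylor [SFT] determined the Galois action. See [Ruh] for recent work in type $\mathsf C$, and [Spä] for group automorphisms in the other types.

These results concern symmetries that come from the group or from the field of values. The full group of table automorphisms is known for symmetric and alternating groups [Wil], and Gannon [Gan] solved the analogous problem for affine fusion rings. We know of no such result for symplectic groups of unbounded rank. Our first theorem extends Taylor's to all table automorphisms and all $q$, under a condition that is also necessary.

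**Theorem 1.3.** *Let $G=\mathrm{Sp}_{2n}(q)$, with $n\ge1$ and $q$ arbitrary, and let $\tau\in\mathrm{TAut}(G)$. Then $\tau$ fixes every character in every series $\mathcal E(G,s)$ with $s$ quasi-isolated if and only if $\tau$ fixes a conjugacy class of transvections.*

**1.4.** A field automorphism fixes any transvection defined over the prime field, so Taylor's theorem is a special case. We obtain Theorem 1.3 by computing $\mathrm{TAut}(G)$.

The group $\Gamma=\langle -1,q\rangle\le\mathbb Q^\times$ acts on $\overline{\mathbb F}_q^\times$ by exponentiation. Put
$$\Pi=\{\pm q^d\mid 1\le d\le n\},\qquad T_\gamma=\{\zeta\in\overline{\mathbb F}_q^\times\mid \zeta^\gamma=\zeta\}\quad(\gamma\in\Pi).$$
Each $T_\gamma$ is cyclic of order $|\gamma-1|$, and their union is the set of eigenvalues of elements of $G$. A *local power map* is a permutation of the $\Gamma$-orbits in this union which, on each $T_\gamma$, is induced by an automorphism of $T_\gamma$. Local power maps form an abelian group $\mathcal P$.

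For odd $q$, let $\delta$ be the non-trivial diagonal automorphism. For even $q$ and $n=2$, let $\varepsilon$ be the exceptional graph automorphism.

**Theorem 1.5.** *Applying $\pi\in\mathcal P$ to eigenvalues defines a table automorphism $\tau_\pi$. The map $\pi\mapsto\tau_\pi$ identifies $\mathcal P$ with the stabiliser in $\mathrm{TAut}(G)$ of a class of transvections, and*
$$\mathrm{TAut}(G)=\begin{cases}\mathcal P\times\langle\delta\rangle& q\text{ odd},\\ \mathcal P& q\text{ even},\ n\ne2,\\ \mathcal P\sqcup\mathcal P\varepsilon & q\text{ even},\ n=2.\end{cases}$$

The action of $\tau_\pi$ on every irreducible character is given in Theorem 3.6. One might expect each table automorphism to be a product of a Galois automorphism and a group automorphism. This fails for exactly two fields.

**Theorem 1.6.** *The Galois automorphisms and the automorphisms of $G$ generate a normal subgroup of $\mathrm{TAut}(G)$ with quotient $(\mathbb Z/2)^b$, where:*

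(a) *if $q\ge4$, then $b=0$;*

(b) *if $q=3$, then $b$ is the number of pairs $r<r'$ of odd primes with $n/2<rr'\le n$;*

(c) *if $q=2$, then $b$ is the number of pairs $r<r'$ in $\{4\}\cup\{\text{primes}\ge5\}$ with $n/3<rr'\le n$.*

*In particular, $b>0$ if and only if $q=3$ and $n\ge15$, or $q=2$ and $n\ge20$.*

**1.7.** The proof has two parts. First, the character formula for Lusztig restriction shows that $\tau_\pi$ fixes the quasi-isolated characters and permutes the others. This uses neither generalised Gelfand–Graev representations nor Hecke algebras, and it is independent of the main results of [Tay] and [SFT].

Second, we show that there are no further table automorphisms. The character table records how the characteristic polynomial of an element changes when we multiply by transvections. This information forces a table automorphism to permute irreducible polynomials, and shows that the permutation determines the automorphism. Restriction to cyclic tori then shows that the permutation is a local power map.

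**1.8.** Several ingredients are classical. Attaching a hermitian form to an isometry goes back to Wall [Wal] and Milnor [Mil]. The congruence in Section 7 is the idea behind Schur's multiplier theorems. The reduction to a Levi subgroup in Sections 3 and 9 follows [Tay]. The simplicial complex that governs the case $q=3$ was studied by Björner [Bjö].

**1.9.** We do not treat other Lie types, or $\mathrm{PSp}_{2n}(q)$ for odd $q$. The direct analogue of Theorem 1.3 is false in general. For example, complex conjugation fixes the class of long root elements of $G_2(q)$ but interchanges two of its unipotent characters.

**1.10.** Section 2 fixes notation, and Section 3 constructs the $\tau_\pi$. Sections 4–7 prove Theorems 1.3 and 1.5, and Section 8 proves Theorem 1.6. Section 9 extends the stabiliser condition to $\mathrm{TAut}(G)$.

## 2. Notation

> Throughout, $k=\mathbb F_q$ has characteristic $p$, and $G=\mathrm{Sp}(V)$ for a symplectic $k$-space $(V,\langle\,,\rangle)$ of dimension $2n$.

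**2.1.** We write $\mathbf G$ for the algebraic group and $g=g_sg_u$ for the Jordan decomposition. A semisimple element $s$ of the dual group $G^\star=\mathrm{SO}_{2n+1}(q)$ is quasi-isolated exactly when $s^2=1$ [Bon1]. We then call the characters in $\mathcal E(G,s)$ quasi-isolated.

If $\tau\in\mathrm{TAut}(G)$, then $\tau g$ denotes any element in the image of the class of $g$. For $v\in V$ and $a\in k^\times$, put $t_{v,a}(w)=w+a\langle w,v\rangle v$. The transvections form one class if $q$ is even. If $q$ is odd they form two classes, which $\delta$ interchanges.

**Lemma 2.2.** *Let $\tau\in\mathrm{TAut}(G)$.*

(a) *$\tau$ preserves class sizes and class multiplication constants, fixes $\pm1$, and commutes with Galois automorphisms.*

(b) *The orders of $g$ and $\tau g$ have the same prime divisors, and $\tau$ commutes with taking $\ell'$-parts for every prime $\ell$.*

(c) *$\tau$ permutes the classes of transvections, unless $n=2$ and $q$ is even. In that case $\tau$ or $\tau\varepsilon^{-1}$ does so.*

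*Proof.* Part (a) follows from the usual character formulae. For (b), the table determines the prime divisors of element orders, and it determines whether two elements have conjugate $\ell'$-parts [Isa, 8.20, 8.21].

Thus $\tau$ permutes the non-trivial unipotent classes of size prime to $p$. These are the non-trivial classes meeting the centre of a Sylow $p$-subgroup. If $q$ is odd or $n=1$, that centre is a long root subgroup. Otherwise it is the product of the highest long and short root subgroups, and it meets three non-trivial classes, of sizes
$$q^{2n}-1,\qquad (q^{2n}-1)\frac{q^{2n-2}-1}{q^2-1},\qquad (q^{2n}-1)(q^{2n-2}-1).$$
The first consists of transvections. The sizes are distinct unless $n=2$, when $\varepsilon$ interchanges the first two classes. ∎

**2.3.** Let $R=k[x,x^{-1}]$, with involution $\bar x=x^{-1}$. Its fixed ring is $A=k[y]$, where $y=x+x^{-1}$. Let $\mathcal M$ be the set of monic polynomials of degree $n$ in $A$, and define $P_g\in\mathcal M$ by $\det(x-g)=x^nP_g$.

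The letter $f$ always denotes a monic irreducible polynomial in $A$. We call $y\mp2$ *ramified* and all other $f$ *unramified*. Taking the roots of $f(x+x^{-1})$ identifies these polynomials with the $\Gamma$-orbits in $\bar k^\times$.

If $\zeta\neq\pm1$, then its stabiliser in $\Gamma$ does not contain $-1$. It is therefore generated by a unique $\gamma=\pm q^d$ with $d\ge1$. We call $\gamma$ the *type* of $\zeta$ and of the corresponding $f$, which has degree $d$. We write $\mathrm{GL}_m(-q^d)$ for $\mathrm{GU}_m(q^d)$.

An element $g\in G$ makes $V$ an $R$-module, which is the orthogonal sum of its $f$-primary components $V_f$. We use the following standard facts [Wal].

- The map $g\mapsto P_g$ is a bijection from semisimple classes to $\mathcal M$.
- If $f$ has type $\gamma$ and multiplicity $m$ in $P_g$, then the centraliser of $g_s$ in $\mathrm{Sp}(V_f)$ is $\mathrm{GL}_m(\gamma)$.
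- Symplectic transformations without eigenvalues $\pm1$ are conjugate as soon as they are conjugate in the general linear group.

**2.4.** For $\gamma=\pm q^d$, the group $W_\gamma=\Gamma/\langle\gamma\rangle$ has order $2d$. It acts faithfully on $T_\gamma$ unless $\gamma\in\{2,3\}$ or $(q,\gamma)=(2,4)$. Indeed, if $|T_\gamma|>2$, then a generator has some type $\lambda$ with $\gamma=\lambda^m$. The equality $|\lambda-1|=|\lambda^m-1|$ forces $m=1$ or $(\lambda,m)=(-2,2)$.

## 3. Local Power Maps and Deligne–Lusztig Induction

> In this section we fix $\pi\in\mathcal P$.

**3.1.** A *$\gamma$-exponent* is an odd integer $a$, prime to $|T_\gamma|$, such that $\zeta\mapsto\zeta^a$ induces $\pi$ on $T_\gamma$. These are the odd integers in one coset of the image of $\Gamma$ in $(\mathbb Z/|T_\gamma|)^\times$.

Let $g\in G$. For each $f\mid P_g$, choose a $\gamma$-exponent $a_f$, where $T_\gamma$ contains the roots of $f(x+x^{-1})$. Let $g'$ act on $V_f$ as $g_s^{a_f}g_u$. On ramified components we have $g'=g$. On each other component, 2.3 shows that the class of $g'$ depends only on $\pi(f)$ and the Jordan type of $g_u$.

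Hence $\tau_\pi g=g'$ defines an action of $\mathcal P$ on the classes of $G$. Restricting $\pi$, we also use this notation for symplectic groups of smaller rank. As $\pi$ is injective, $g_s$ and $g'_s$ have the same eigenspaces, and so the same centraliser in $\mathbf G$. In particular $\tau_\pi$ preserves class sizes.

**3.2.** Let $\mathbf L\le\mathbf G$ be a Levi subgroup defined over $k$, with group of rational points $L$. Lusztig induction $R_L^G$ does not depend on the choice of parabolic subgroup here [BM]. The character formula [DM, 12.2] for its adjoint has the shape
$${}^*R_L^G\chi(l)=\sum_u c(u)\,\chi(l_su).\tag{1}$$
The sum is over the unipotent elements of $C_G(l_s)$, and $c(u)$ depends on $l$ only through $l_u$ and $C_{\mathbf G}(l_s)$. If $C_{\mathbf G}(l_s)\le\mathbf L$, then the sum equals $\chi(l)$.

**Proposition 3.3.** *If $\chi$ is quasi-isolated, then $\chi\circ\tau_\pi=\chi$.*

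*Proof.* Let $g,g'$ be as in 3.1, and let $V_0$ be the sum of the ramified components. Let $\mathbf L$ be the product of the symplectic group of $V_0$ and the centraliser of $g_s$ on $V_0^\perp$. This Levi subgroup contains $C_{\mathbf G}(g_s)=C_{\mathbf G}(g'_s)$. So $\chi$ and ${}^*R_L^G\chi$ agree at $g$ and at $g'$.

We have $g'=gz^2$, where $z$ is trivial on $V_0$ and acts as $g_s^{(a_f-1)/2}$ on each unramified $V_f$. The element $z\in L$ is central in $\mathbf L$.

Lusztig restriction preserves series [Bon2, 11.10]. Hence each constituent of ${}^*R_L^G\chi$ occurs in some $R_T^L(\theta)$ with $\theta^2=1$. Its central character therefore takes the value $\theta(z^2)=1$ at $z^2$. It follows that $\chi(g')=\chi(g)$. ∎

**Proposition 3.4.** *Let $\gamma=\pm q^d\in\Pi$, let $a$ be a $\gamma$-exponent, and let $L=\mathrm{Sp}_{2(n-d)}(q)\times T_\gamma$. If $\psi$ is a class function on the first factor and $\theta\in\mathrm{Irr}(T_\gamma)$, then*
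$$R_L^G(\psi\boxtimes\theta)\circ\tau_\pi=R_L^G\big((\psi\circ\tau_\pi)\boxtimes\theta^a\big).$$

*Proof.* The map $\tau_L(h,\zeta)=(\tau_\pi h,\zeta^a)$ permutes the classes of $L$ and preserves their sizes. Let $l=(h,\zeta)$. The eigenvalues of $l$ on the second summand form one $\Gamma$-orbit, and we choose $a_f=a$ for that orbit.

Then $l'\in L$ represents $\tau_Ll$. It has the same unipotent part as $l$, and $C_{\mathbf G}(l'_s)=C_{\mathbf G}(l_s)$. Moreover $l'_su$ represents $\tau_\pi(l_su)$ for every unipotent $u\in C_G(l_s)$. By (1),
$${}^*R_L^G(\chi\circ\tau_\pi)=({}^*R_L^G\chi)\circ\tau_L$$
for every class function $\chi$. Composition with $\tau_\pi$ and composition with $\tau_L$ are isometries, so the result follows on taking adjoints. ∎

**3.5.** Let $s\in G^\star$ be semisimple. Its centraliser lies in a Levi subgroup dual to
$$M=\mathrm{Sp}_{2m}(q)\times\prod_i\mathrm{GL}_{m_i}(\gamma_i),$$
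where $i$ indexes the $\Gamma$-orbits of eigenvalues of $s$ other than $\pm1$. By a theorem of Lusztig, $\pm R_M^G$ is a bijection $\mathcal E(M,s)\to\mathcal E(G,s)$; see [DM, 13.25] and [Bon2, 11.10]. So each $\chi\in\mathcal E(G,s)$ has the form
$$\chi=\pm R_M^G\Big(\psi\boxtimes\mathop{\boxtimes}\limits_i\,(\theta_i\circ\det)\psi_i\Big),\tag{2}$$
with $\psi$ quasi-isolated, $\theta_i\in\mathrm{Irr}(T_{\gamma_i})$ and $\psi_i$ unipotent.

**Theorem 3.6.** *The permutation $\tau_\pi$ is a table automorphism. If $a_i$ is a $\gamma_i$-exponent, then $\chi\circ\tau_\pi$ is obtained from (2) by replacing each $\theta_i$ with $\theta_i^{a_i}$.*

*Proof.* Each $\psi_i$ is a linear combination of Deligne–Lusztig characters $R_T(1)$ [LS]. The tori that occur are products of groups $T_{\gamma_i^w}$. A $\gamma_i^w$-exponent is also a $\gamma_i$-exponent, so after adjusting it by $\Gamma$ we may take it congruent to $a_i$ modulo $|T_{\gamma_i}|$. Raising the restriction of $\theta_i\circ\det$ to this power gives the restriction of $\theta_i^{a_i}\circ\det$.

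Now use transitivity of induction, and apply Proposition 3.4 to one cyclic factor at a time. Together with Proposition 3.3 for $\psi$, this gives the stated formula. In particular $\chi\circ\tau_\pi$ is a virtual character. It has norm $1$ and positive degree, so it is irreducible. ∎

## 4. Multiplication by Transvections

**4.1.** For $g\in G$ and $v,w\in V$, define rational functions
$$H(v,w)=\langle(x-g)^{-1}gv,w\rangle,\qquad Q(v)=H(v,v).$$
The function $H(v,w)$ vanishes at $x=\infty$ and takes the value $-\langle v,w\rangle$ at $x=0$. In particular it is determined by its class modulo $R$. Since the adjoint of $g$ is $g^{-1}$, we have
$$H(gv,w)=xH(v,w)-\langle gv,w\rangle,\qquad \overline{H(w,v)}=H(v,w)+\langle v,w\rangle.\tag{3}$$

Thus $H$ induces a non-degenerate hermitian form on the $R$-module $V$, with values in $k(x)/R$. This form determines $\langle\,,\rangle$. Hence two elements of $G$ are conjugate if and only if their hermitian modules are isometric.

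By (3), $Q(v)$ is a proper fraction in $k(y)$. If $v=\sum v_f$ with $v_f\in V_f$, then $Q(v)=\sum Q(v_f)$ is its partial fraction decomposition. Writing $\mathrm{Tr}\,\xi=\xi+\bar\xi$, we have for $r\in R$
$$Q(v+rw)\equiv Q(v)+r\bar r\,Q(w)+\mathrm{Tr}(\bar rH(v,w))\pmod R.\tag{4}$$

**Lemma 4.2.** *For $v,v_1,v_2\in V$, $a\in k^\times$ and $t_i=t_{v_i,1}$, we have*
$$P_{gt_{v,a}}/P_g=1-aQ(v),$$
$$P_{gt_1t_2}/P_g=(Q(v_1)-1)(Q(v_2)-1)-H(v_1,v_2)\overline{H(v_1,v_2)}.$$

*Proof.* We use the identity $\det(1-XY)=\det(1-YX)$, which gives the first formula at once. For the second, write
$$t_1t_2=1+\sum_{i,j}c_{ij}\langle\,\cdot\,,v_j\rangle v_i,\qquad c=\begin{pmatrix}1&\langle v_2,v_1\rangle\\0&1\end{pmatrix}.$$
The quotient is then $\det(1-cB)=\det(c^{-1}-B)$, where $B_{ji}=H(v_i,v_j)$. Now apply (3). ∎

## 5. Automorphisms Fixing the Semisimple Classes

**Proposition 5.1.** *A table automorphism $\tau$ that fixes every semisimple class and every class of transvections is trivial.*

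*Proof.* By Lemma 2.2(b), $P_{\tau g}=P_g$ for all $g$. Put $g^*=\tau g$, and mark the objects attached to $g^*$ with a star. Fix $f$. By 4.1 it suffices to show that $V_f$ and $V_f^*$ are isometric. We prove this for all such $\tau$ at once, by induction on the multiplicity of $f$ in $P_g$. In particular, we may interchange $g$ and $g^*$. The case of multiplicity zero is trivial.

Let $\mathfrak o$ be the localisation of $A$ at $f$, and let $\mathfrak O=\mathfrak o+\mathfrak ox$. Put $\varpi=f$ if $f$ is unramified, and $\varpi=x\mp1$ if $f=y\mp2$. In the ramified case $\mathfrak O$ is a discrete valuation ring with uniformiser $\varpi$, and $f\mathfrak O=\varpi^2\mathfrak O$. The *pole order* of $\xi\in k(x)$ is the least $i\ge0$ with $\varpi^i\xi\in\mathfrak O$.

Let $m\ge1$ be minimal such that $\varpi^m$ annihilates both $V_f$ and $V_f^*$. Call a tuple $(v_i)$ in either module *primitive* if the matrix $(\varpi^mH(v_i,v_j))$ is invertible over $\mathfrak O$. Such a tuple is a basis of a non-degenerate free $R/\varpi^m$-submodule.

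Let $(v_1,\dots,v_h)$ be primitive in $V_f$, with $h\in\{1,2\}$ and span $U$. Put $t_i=t_{v_i,1}$. As $\tau$ preserves class multiplication constants, there are $t_i^*=t_{v_i^*,1}$ such that
$$g^*t_1^*\cdots t_i^*\ \text{ represents }\ \tau(gt_1\cdots t_i)\qquad(i\le h).\tag{5}$$

*Claim. The tuple can be chosen so that the $f$-components of the $v_i^*$ are primitive and span a module $U^*$ isometric to $U$.*

Assume the claim. Let $U^\perp$ and $U^{*\perp}$ be the orthogonal complements in $V_f$ and $V_f^*$. By Lemma 4.2, $P_{gt_1\cdots t_h}/P_g$ generates $\varpi^{-hm}\mathfrak O$. So the $f$-component of $gt_1\cdots t_h$ has dimension $\dim V_f-\dim U$. It contains $U^\perp$, on which the $t_i$ act trivially, and hence equals $U^\perp$.

In the same way, the $f$-component of $g^*t_1^*\cdots t_h^*$ is $U^{*\perp}$. By induction $U^\perp\cong U^{*\perp}$, and therefore $V_f\cong V_f^*$. It remains to prove the claim.

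*Case 1: some value of $Q$ or $Q^*$ has pole order $m$.* We may assume that this value is $Q(v_1)$, with $v_1\in V_f$. Take $h=1$. By (5) and Lemma 4.2 we have $Q^*(v_1^*)=Q(v_1)$, which proves the claim.

*Case 2: all values of $Q$ and $Q^*$ have pole order less than $m$.* We may assume that $\varpi^{m-1}V_f\ne0$. Choose $v_1,v_2\in V_f$ such that $H(v_1,v_2)$ has pole order $m$.

If $f$ is unramified, then the trace form of $R/f$ over $A/f$ is non-degenerate, and (4) gives a value of $Q$ with pole order $m$. The same happens if $f$ is ramified, $q$ is odd and $m$ is even, because $\mathrm{Tr}(f^{-m/2})=2f^{-m/2}$. Thus $f$ is ramified, and either $m=2j+1$, or $q$ is even and $m=2j+2$.

All values of $Q$ and $Q^*$ now lie in $f^{-j}\mathfrak o$, and $(v_1,v_2)$ is primitive. Put
$$\alpha=Q(v_1)-1,\qquad \eta=H(v_1,v_2),\qquad \kappa=Q(v_2)-1.$$
We may assume that $\alpha$ generates $f^{-j}\mathfrak o$. For $j=0$ this holds because $Q(v_1)=0$. For $j>0$, either interchange $v_1$ and $v_2$, or replace $v_1$ by some $v_1+rv_2$, using (4) and $\mathrm{Tr}(f^{-j}\varpi^{-1})=\pm f^{-j}$. The pair stays primitive, so $\eta$ still has pole order $m$.

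By (5) and Lemma 4.2,
$$\alpha^*=\alpha,\qquad \alpha\kappa^*-\eta^*\overline{\eta^*}=\alpha\kappa-\eta\bar\eta.\tag{6}$$
Hence $u=\eta^*/\eta$ satisfies $u\bar u\equiv1\pmod{f^{m-2j}}$. In particular $u\in\mathfrak O^\times$.

We next find $c\in R$ with $c\bar c=1$ and $u\equiv c\pmod{\varpi^{m-2j}}$. If $m$ is odd, then $u^2\equiv1\pmod\varpi$, and we take $c=\pm1$. If $m$ is even, then $p=2$ and $f=y$. Write $u=u_0+u_1x$ with $u_i\in\mathfrak o$, so that
$$(u_0+u_1)^2+yu_0u_1\equiv1\pmod{y^2}.$$
A square has no linear term in $y$. So $u_0+u_1\equiv1$ and $u_0u_1\equiv0$ modulo $y$, and we take $c=1$ or $c=x$.

It follows that $\eta^*=c\eta+r\alpha$ for some $r\in\mathfrak O$. The change of basis $(v_1,v_2)\mapsto(v_1,\bar cv_2+\bar rv_1)$ transforms $\left(\begin{smallmatrix}\alpha&\eta\\ \bar\eta&\kappa\end{smallmatrix}\right)$ into a hermitian matrix with first row $(\alpha,\eta^*)$ and the same determinant. By (6), and since $\alpha\neq0$, this is the starred matrix. Modulo $\mathfrak O$, the two matrices are the Gram matrices of the $v_i$ and of the $f$-components of the $v_i^*$. This proves the claim. ∎

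## 6. The Action on Characteristic Polynomials

> In Sections 6 and 7, $\tau$ is a table automorphism that permutes the classes of transvections.

**Proposition 6.1.** *There is a permutation $\pi$ of the irreducible polynomials of degree at most $n$, fixing the ramified ones and preserving types, such that $P_g=\prod f^{m_f}$ implies $P_{\tau g}=\prod\pi(f)^{m_f}$.*

*Proof.* By Lemma 2.2(b), the rule $\tau P_g=P_{\tau g}$ defines a permutation of $\mathcal M$. Let $\nu(g,P')$ be the number of pairs $(v,a)\in V\times k^\times$ with $P_{gt_{v,a}}=P'$. Each transvection, and the identity, arises from exactly $q-1$ pairs. Therefore
$$\nu(\tau g,\tau P')=\nu(g,P').\tag{7}$$

For a monic $D\in A$, let $[D]$ be the set of multiples of $D$ in $\mathcal M$. For $P\in\mathcal M$, let $D(P)$ be $P$ divided by the product of its distinct unramified factors.

Let $g$ be semisimple with $P_g=P$. Then $Q$ vanishes on the ramified components. On an unramified component, $fH$ gives a non-degenerate hermitian form over the quadratic étale $A/f$-algebra $R/f$. The norm is surjective, so $Q(V_f)$ consists of all proper fractions with denominator dividing $f$. By Lemma 4.2, the support of $\nu(g,\cdot)$ is $[D(P)]$. Hence
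$$\tau[D(P)]=[D(\tau P)],\qquad\text{and so}\qquad\deg D(\tau P)=\deg D(P).\tag{8}$$

If $f$ has multiplicity one, then on $V_f$ the map $Q$ takes each non-zero value $\rho_f$ times and the value zero $\rho_f^0$ times. Counting elements of given norm gives
$$(\rho_f,\rho_f^0)=\begin{cases}(q^d-1,\ 2q^d-1)& f\text{ of type }q^d,\\ (q^d+1,\ 1)& f\text{ of type }-q^d.\end{cases}$$
In particular $\rho_f\ne\rho_f^0$.

*Step 1: ramified factors.* Let $e$ be ramified and let $0\le m\le n$. Then $e^m=D(e^mS)$, where $S$ is $1$ or an unramified irreducible polynomial of degree $n-m$. By (8), $\tau[e^m]=[D]$ for some $D$ of degree $m$. This set contains $\tau(e^n)=e^n$, so $D=e^m$. Thus $\tau$ preserves the multiplicity of $e$.

*Step 2: definition of $\pi$.* From now on put $e=y-2$. Let $f$ be unramified of degree $d\le n$, and put $j=n-d$ and $P=fe^j$. By Step 1 and (8), $\tau P=Se^j$, where $S$ is a product of distinct unramified polynomials.

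If $g$ is semisimple with $P_g=P$, then $\nu(g,\cdot)$ has the constant value $(q-1)q^{2j}\rho_f$ on $[e^j]\setminus\{P\}$. Suppose that $S$ is reducible. Compare a value of $Q$ whose partial fractions at the factors of $S$ are all non-zero with one for which exactly one of them vanishes. Both values are non-zero, and they occur with different frequencies. This contradicts (7). So $S$ is irreducible, and we put $\pi(f)=S$. By (7) we have $\rho_{\pi(f)}=\rho_f$, so the types agree.

*Step 3: $\tau[f]=[\pi(f)]$.* Keep the notation of Step 2. For $P'\in\mathcal M$, write $1-P'/P=\xi_f+\xi_e$ in partial fractions. Summing over all elements with polynomial $P$, semisimple or not, we get
$$\sum_{P_g=P}\nu(g,P')=c\,\phi(\xi_e)\cdot\begin{cases}\rho_f^0&f\mid P',\\ \rho_f&f\nmid P'.\end{cases}\tag{9}$$
Here $c$ is the size of the semisimple class with polynomial $P$. The number $\phi(\xi)$ counts the triples $(u,v,a)$ such that $u\in\mathrm{Sp}_{2j}(q)$ is unipotent and $aQ(v)=\xi$, where $Q$ is the map attached to $u$.

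Let $B\in A$ be prime to $e$. Replacing the symplectic form by $\langle B(u+u^{-1})\,\cdot\,,\cdot\rangle$ permutes the unipotent classes and preserves their centraliser orders. It multiplies $Q$ by $B$, modulo $A$. Hence $\phi(\xi)$ depends only on the denominator of $\xi$.

Also $\phi(\xi)>0$. Indeed, the module of a regular unipotent element is cyclic. For a generator $v$, non-degeneracy shows that $Q((x-1)^iv)$ has denominator $e^{j-i}$ for $0\le i\le j$.

So $\phi(\xi_e)$ is positive and depends only on the multiplicity of $e$ in $P'$, which $\tau$ preserves. Comparing (9) for $(P,P')$ and $(\tau P,\tau P')$ shows that $f\mid P'$ if and only if $\pi(f)\mid\tau P'$.

*Step 4: multiplicities.* For $m\ge1$, we have $f^{m+1}\mid P$ if and only if $[D(P)]\subseteq[f^m]$. By Step 3, (8) and induction on $m$, we obtain $\tau[f^m]=[\pi(f)^m]$ for all $m$. Finally, $\pi$ is injective because $\tau$ is. ∎

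## 7. The Action on Cyclic Tori

**7.1.** We regard $\pi$ as a permutation of $\Gamma$-orbits, and identify $\bar k^\times$ with a group of complex roots of unity. We use two classical theorems.

- (Green [Gre, Theorem 1].) An integral symmetric polynomial in the eigenvalues of $g$ defines a virtual character of $G$.
- (Zsigmondy [Zsi].) For $i\ge2$ there is a prime modulo which $q$ has order $i$, unless $(q,i)=(2,6)$, or $i=2$ and $q+1$ is a power of $2$.

**Proposition 7.2.** *The permutation $\pi$ is a local power map.*

*Proof.* Fix $\gamma=\pm q^d\in\Pi$. Put $T=T_\gamma$, $N=|T|$ and $W=W_\gamma$, and embed $T$ in $\mathrm{Sp}_{2d}(q)\le G$. By Proposition 6.1, $\pi$ permutes the $W$-orbits in $T$, preserves their sizes and types, and describes the action of $\tau$ on the classes meeting $T$. By Lemma 2.2, it preserves the prime divisors of element orders. It also commutes with taking $\ell'$-parts and with powers prime to $N$.

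*Step 1: small tori.* There is nothing to prove if $N\le2$. If $d\ge2$ and $N\le15$, then $(q,N)$ is one of
$$(2,3),\ (2,5),\ (2,7),\ (2,9),\ (2,15),\ (3,8),\ (3,10),\ (4,15).$$
In each case types and prime divisors determine element orders, so $\pi$ preserves orders. Except in the last case, the elements of a given order form one orbit, and $\pi$ is trivial on $T$. In the last case an orbit is determined by its order and the orbit of its $5$-part, so $\pi$ is the identity or the squaring map.

We exclude these cases from now on. By 2.4, $W$ is then a subgroup of $(\mathbb Z/N)^\times$.

*Step 2: virtual characters.* For $j\ge1$, let $\beta_j(g)$ be the sum of the $j$th powers of the eigenvalues of $g$. On $T$ we have
$$\beta_j=\sigma_j+2(n-d),\qquad\text{where }\ \sigma_j(\zeta)=\sum_{w\in W}\zeta^{jw}.$$
As $\beta_j\circ\tau$ is a virtual character, so is $\sigma_j\circ\pi$.

Call a character of $T$ *regular* if its stabiliser in $W$ is trivial, and call $j$ regular if $\zeta\mapsto\zeta^j$ is. For regular $j$, the degree and the norm of $\sigma_j\circ\pi$ both equal $2d$. Its coefficients are thus integers $c_\theta$ with $\sum c_\theta^2=\sum c_\theta$. So $\sigma_j\circ\pi$ is the sum of a $W$-stable set $S_j$ of $2d$ distinct characters.

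*Step 3: $S_1$ contains a faithful character.* The trivial character is not in $S_1$, so some $\theta\in S_1$ has order $N'>2$. If $q$ is odd, then $\sigma_1(-1)=-2d$ forces $\theta(-1)=-1$. Hence $N/N'$ is odd for every $q$.

Suppose that a prime $\ell$ divides $N/N'$. Let $B$ be the group of units modulo $N$ that are congruent to $1$ modulo $N/\ell$. It has order $m\in\{\ell-1,\ell\}$, and $-1\notin B$. For $j\in B$ we have $\theta=\theta^j\in S_1\cap S_j$. So $\langle\sigma_1,\sigma_j\rangle\ne0$, which means that $j\in W$.

The preimage of $B$ in $\Gamma$ is therefore generated by some $\lambda$ with $\lambda^m=\gamma$, and $N/\ell$ divides $\lambda-1$. This gives
$$|\lambda|^m-1\le N\le(m+1)(|\lambda|+1).$$
As $m\ge2$, either $m=2$ and $|\lambda|\le4$, or $m\le4$ and $|\lambda|=2$. Then $N\le15$ and $d\ge2$, which we have excluded.

So $\theta$ is faithful and $S_1$ is its orbit. After composing $\tau$ with a Galois automorphism, we may assume that $\sigma_1\circ\pi=\sigma_1$. It remains to show that $\pi$ is then trivial on $T$.

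*Step 4: $\sigma_j\circ\pi=\sigma_j$ for all regular $j$.* We use induction on $j$. Write $j=i\ell$ with $\ell$ prime. Then $i$ is regular, so $\sigma_i\circ\pi=\sigma_i$. By Green's theorem, $(\beta_i^\ell-\beta_j)/\ell$ is a virtual character, and so is its composite with $\tau$. Restricting both to $T$ and subtracting, we find that $\ell$ divides all coefficients of $\sigma_j\circ\pi-\sigma_j$. These coefficients lie in $\{0,\pm1\}$, so they vanish.

*Step 5: separation of orbits.* Suppose that $O'=\pi(O)\ne O$ for some orbit $O\subseteq T$. Let $\Delta=1_O-1_{O'}$ be the difference of the characteristic functions. By Step 4, $\Delta$ is a linear combination of non-regular characters. If $d=1$, then $\sigma_1(\zeta)=\zeta+\zeta^{-1}$ already separates orbits. So $d\ge2$.

Assume first that $\gamma=-q^d$ or that $d$ is odd. By Zsigmondy's theorem there is a prime $r$ such that the elements of order $r$ have type $\gamma$; the exception $N=9$ was excluded in Step 1. Then $r>2d$, and every non-regular character is trivial on the subgroup of order $r$. So $O$ is a union of cosets of that subgroup, which contradicts $|O|\le2d$.

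Now assume that $\gamma=q^d$ with $d$ even, so that $q^{d/2}\ge5$. There is an odd prime $r$ such that the elements of order $r$ have a type $\lambda$ with $\lambda^2=\gamma$. We take $r$ such that $q$ has order $d$ modulo $r$, if there is one. In Zsigmondy's exceptional cases we take $r=7$ for $(q,d)=(2,6)$, and an odd prime divisor of $q-1$ for $d=2$.

Every non-trivial $r$-element of $T$ has type $\lambda$, so its orbit has size $d<r$. A non-regular character either has order prime to $r$ or is fixed by $\lambda$. In the second case it is trivial on $T^{\lambda-1}=T_{-\lambda}$.

Choose $\zeta\in O$. The $r$-parts of the elements of $O$ take at most $d$ values, so there is an element $z$ of order $r$ with $\zeta z\notin O$. For all $w\in T_{-\lambda}$, the description of the non-regular characters gives
$$\Delta(\zeta w)-\Delta(\zeta zw)=\Delta(\zeta)-\Delta(\zeta z)>0.$$
Hence $\zeta w\in O$ or $\zeta zw\in O'$. Put $K=|T_{-\lambda}|$. This is prime to $r$, and $K\ge q^{d/2}-1\ge4$. There are two possibilities.

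- If $r$ divides the order of $\zeta$, then at most two elements of $O$, and at most two of $O'$, have a given $r$-part. So $K=4$.
- Otherwise no $\zeta zw$ lies in $O'$, because $\pi$ preserves prime divisors. So $\zeta T_{-\lambda}\subseteq O$, and all elements of this coset have the same order. For an odd prime dividing $K$, the group $T_{-\lambda}$ contains the whole Sylow subgroup of $T$, so there can be no such prime.

In both cases $K$ is a power of $2$ and $K\le2d$. Thus $q$ is odd, and $(q,N)$ is $(5,24)$ or $(3,80)$.

In these two cases every character with $\theta(-1)=-1$ is regular, so $O=-O$ and $O'=-O'$. For $N=24$, the orbits with this property are the sets of elements of order $4$, $8$ and $12$. For $N=80$, they are the sets of elements of order $4$, $8$, $16$ and $20$. In each list the orbits are distinguished by their sizes and prime divisors. Hence $O=O'$, a contradiction. ∎

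**7.3.** *Proof of Theorem 1.5.* By Theorem 3.6, each $\tau_\pi$ is a table automorphism. It fixes all unipotent classes, and its action on semisimple classes determines $\pi$.

Conversely, suppose that $\tau$ fixes a class of transvections. Then it fixes each such class, by Lemma 2.2(c). Propositions 6.1 and 7.2 give $\pi\in\mathcal P$ such that $\tau_\pi^{-1}\tau$ fixes all semisimple classes. By Proposition 5.1, $\tau=\tau_\pi$. The description of $\mathrm{TAut}(G)$ now follows from Lemma 2.2(c), since $\delta$ commutes with the construction in 3.1. ∎

**7.4.** *Proof of Theorem 1.3.* If $\tau$ fixes a class of transvections, apply Theorem 1.5 and Proposition 3.3. Otherwise $\tau$ acts on the quasi-isolated characters as $\delta$ or $\varepsilon$ does.

The automorphism $\delta$ interchanges the two Weil characters of degree $(q^n+1)/2$. They lie in the principal series of a quadratic character of the split torus, so they are quasi-isolated. The automorphism $\varepsilon$ interchanges the permutation characters on the one-dimensional and the two-dimensional totally isotropic subspaces. These are sums of unipotent characters, and they differ on a transvection. ∎

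## 8. Gluing Local Power Maps

**8.1.** Let $\mathcal P_0\le\mathcal P$ consist of the maps given by a single exponent. By Theorem 1.5, field automorphisms lie in $\mathcal P_0$. Up to a factor $\delta$, the Galois automorphisms are exactly the elements of $\mathcal P_0$. The group $\mathrm{Aut}(G)$ is generated by inner and field automorphisms, together with $\delta$ or $\varepsilon$ where these are defined. So the quotient in Theorem 1.6 is $\mathcal P/\mathcal P_0$.

**8.2.** Order $\Pi$ by declaring that $\gamma\preceq\gamma'$ when $\gamma'$ is a power of $\gamma$. For a contravariant functor $\mathcal F$ from $\Pi$ to abelian groups, let $H^i(\mathcal F)$ be its $i$th derived inverse limit. These groups are computed by the cochain complex with terms $\prod_{\gamma_0\prec\dots\prec\gamma_i}\mathcal F(\gamma_0)$.

If $\Omega\subseteq\Pi$ is an upper set and $B$ is an abelian group, let $B_\Omega$ be the functor that equals $B$ on $\Omega$ and zero elsewhere. The cochain complex shows that $H^i(B_\Omega)=H^i(\Omega;B)$, the cohomology of the order complex of $\Omega$.

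Put $\mathcal U(\gamma)=(\mathbb Z/|T_\gamma|)^\times$ and $\mathcal W(\gamma)=W_\gamma$. The action of $\Gamma$ gives an exact sequence
$$1\to\mathcal K\to\mathcal W\to\mathcal U\to\mathcal C\to1,\tag{10}$$
and $H^0(\mathcal C)=\mathcal P$.

**Lemma 8.3.** *We have $H^i(\mathcal U)=H^i(\mathcal W)=0$ for $i>0$. The image of $H^0(\mathcal U)$ in $\mathcal P$ is $\mathcal P_0$.*

*Proof.* Filter $\mathcal U$ by congruence subgroups. The quotients are functors $B_\Omega$, one for each prime power $\ell^j>2$, where $\Omega$ consists of the $\gamma$ such that $\ell^j$ divides $|T_\gamma|$. If $\Omega$ is non-empty, it has a least element, namely the type of the elements of order $\ell^j$. So the higher cohomology vanishes, and $H^0(\mathcal U)$ is the group of units modulo the least common multiple of the $|T_\gamma|$.

Next, send $\pm q^d$ to $\pm q^{d_2}$, keeping the sign, where $d_2$ is the $2$-part of $d$. This map is order-preserving and lies below the identity. So $\Pi$ is homotopy equivalent to $\{\pm q^{2^i}\mid 0\le i\le a\}$, where $2^a\le n<2^{a+1}$. In this poset $-q^{2^a}$ is isolated, and the other elements have the maximum $q^{2^a}$. Hence $\Pi$ has no higher cohomology.

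The functor $\mathcal W$ is an extension of $\pm q^d\mapsto\mathbb Z/d$ by the constant functor $\{\pm1\}$. The former has a filtration with quotients $(\mathbb Z/\ell)_\Omega$, where $\Omega=\{\pm q^d\in\Pi:\ell^j\mid d\}$. Each such $\Omega$ is empty or is the poset $\Pi$ for the parameters $q^{\ell^j}$ and $\lfloor n/\ell^j\rfloor$. The result follows. ∎

**8.4.** *Proof of Theorem 1.6.* By (10) and Lemma 8.3,
$$\mathcal P/\mathcal P_0\cong H^1(\mathcal W/\mathcal K)\cong H^2(\mathcal K).$$
If $q\ge4$, then $\mathcal K$ is trivial by 2.4. If $q=3$, it has order $2$ at $\gamma=3$ and is trivial elsewhere. If $q=2$, it has order $2$ at $\gamma=2$ and $\gamma=4$, generated in both cases by the image of $-2$, and is trivial elsewhere.

Put $d_0=2$ if $q=3$, and $d_0=3$ if $q=2$. Let $\Omega=\{q^d\mid 1\le d\le n\}$ and $\Omega'=\{q^d\mid d_0\le d\le n\}$. We have an exact sequence
$$0\to\mathcal K\to(\mathbb Z/2)_\Omega\to(\mathbb Z/2)_{\Omega'}\to0.$$
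As $\Omega$ has a least element, $H^2(\mathcal K)\cong H^1(\Omega';\mathbb Z/2)$.

The poset $\Omega'$ is $\{d_0,\dots,n\}$ under divisibility. Its minimal elements are the primes up to $n$ if $q=3$. If $q=2$, the prime $2$ is replaced by $4$. In both cases they are pairwise coprime. By the nerve theorem, $\Omega'$ is homotopy equivalent to the simplicial complex of sets of minimal elements with product at most $n$.

This complex is shifted: replacing a vertex of a face by a smaller vertex outside that face gives another face. A theorem of Björner and Kalai, see [Bjö, Theorem 2.1], says that a shifted complex is homotopy equivalent to a wedge of spheres. Its first Betti number counts the edges $F$ such that $F\cup\{r_0\}$ is not a face, where $r_0$ is the least vertex. Here $r_0=d_0$, and we obtain (b) and (c).

The smallest products $rr'$ that occur are $15$ and $20$ respectively. For all larger $n$, Bertrand's postulate supplies a pair with $r=3$ or $r=4$ respectively. ∎

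**Example 8.5.** Let $G=\mathrm{Sp}_{30}(3)$. We have $3^{15}-1=2\cdot11^2\cdot13\cdot4561$. Choose $a$ congruent to $-1$ modulo $13$, and to $1$ modulo $2\cdot11^2\cdot4561$. Let $\pi$ be the $a$th power map on $T_{3^{15}}$ and the identity elsewhere. Then $\pi\in\mathcal P$, because $a\equiv\pm1$ modulo each of $3^3-1$ and $3^5-1$.

Suppose that $\pi$ had a single exponent. It would be congruent to signed powers of $3$ modulo $3^6-1$ and modulo $3^{10}-1$. Reduction modulo $8$ shows that the two signs agree. Comparison with $a$ modulo $13$ and modulo $11$ shows that they differ. So $\tau_\pi$ is not a product of a Galois automorphism and an automorphism of $G$.

## 9. On the Stabiliser Condition

**9.1.** The stabiliser condition of [Tay] and [CS] concerns diagonal and field automorphisms. It remains true when the field automorphisms are replaced by the whole group $\mathcal P$.

**Theorem 9.2.** *If $q$ is odd, then $\mathrm{TAut}(G)_\chi=\mathcal P_\chi\times\langle\delta\rangle_\chi$ for every $\chi\in\mathrm{Irr}(G)$.*

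*Proof.* Suppose that $\chi\circ\tau_\pi=\chi\circ\delta$. We must show that $\chi\circ\delta=\chi$. Write (2) as $\chi=\pm R_M^G(\psi\boxtimes\phi)$.

We may realise $\delta$ by an element of the corresponding Levi subgroup of the conformal symplectic group. Diagonal automorphisms preserve Lusztig series and fix the characters of general linear and unitary groups. Together with Theorem 3.6, this gives
$$\chi\circ\delta=\pm R_M^G(\psi'\boxtimes\phi),\qquad \chi\circ\tau_\pi=\pm R_M^G(\psi\boxtimes\phi').$$
Here $\psi'\boxtimes\phi\in\mathcal E(M,s)$ and $\psi\boxtimes\phi'\in\mathcal E(M,s')$. The element $s'$ has the same eigenspaces as $s$, and agrees with $s$ on the $\pm1$-eigenspaces.

As the two characters are equal, $s$ and $s'$ are conjugate in $G^\star$. A conjugating element normalises the dual Levi subgroup, since the eigenspaces determine that subgroup. By duality, some element of $N_G(\mathbf M)$ carries $\psi\boxtimes\phi'$ into $\mathcal E(M,s)$. This element induces an inner automorphism of $\mathrm{Sp}_{2m}(q)$, so it fixes $\psi$. As $\pm R_M^G$ is injective on $\mathcal E(M,s)$, we conclude that $\psi'=\psi$. ∎
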